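\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Sol}{{\mathcal S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Blowup rates for Ricci flow on quasiprojective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

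\begin{abstract}
We consider finite-time singularities of the K\"ahler-Ricci flow with cusps
along a simple normal crossing divisor. At each point, either the scalar
curvature is $O((T-t)^{-1})$, or $(T-t)^2R$ has a positive upper limit, which
we compute. Cohomological data on the compactification decide which case
occurs. When the second case occurs, and the limiting class vanishes or the
divisor is smooth, Hamilton's rescaling limits are steady solitons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how fast the scalar curvature blows up when a
K\"ahler-Ricci flow with cusps becomes singular.

A singularity at time $T<\infty$ is {\em type-I} if $(T-t)|\Rm|$ is bounded,
and {\em type-II} if it is not. The model for us is the Ricci flow on $\R^2$
with a cusp at infinity. For suitable initial data its curvature grows like
$(T-t)^{-2}$, and its rescalings converge to the cigar soliton
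\cite{DP,DH,DS}.

Lott and Zhang \cite{LZ} studied the following generalization. Let $\Xb$ be a
compact connected K\"ahler manifold of dimension $n$, let $D=\sum_{i=1}^kD_i$
be a simple normal crossing divisor, and put $X=\Xb-D$. Let $\omega_0$ be a
K\"ahler metric on $X$ with {\em superstandard spatial asymptotics}. Roughly,
this means that transversally to $D_i$ it looks like $c_i$ times a hyperbolic
cusp; see Section \ref{conv}. Let $\omega(t)$, $t\in[0,T)$, be the maximal
complete solution of
\begin{equation}
\frac{\partial\omega}{\partial t}=-\Ric(\omega),\qquad\omega(0)=\omega_0,
\end{equation}
with bounded curvature on compact time intervals. By \cite[Theorem 1.1]{LZ},
$T$ is the time at which $[\omega_0]+2\pi t[K_{\Xb}+D]$ leaves the K\"ahler cone
of $\Xb$. We assume throughout that $T<\infty$, and put
\[
\alpha=[\omega_0]+2\pi T[K_{\Xb}+D].
\]
The second part of their theorem says that the singularity is type-II if
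$D\ne\emptyset$ and $\alpha=0$. The proof is by contradiction and gives no
rate. They asked whether Hamilton's rescaling limit of such a singularity must
be a gradient steady soliton.

The existence theory has since been extended to other initial data
\cite{CLS,DGL,LZ2}. Our concern is the singularity. On compact manifolds,
Z.~Zhang \cite{Zh} proved that $R\le C(T-t)^{-2}$ when the limiting class is
semiample, and Nomura \cite{No} treated conical flows. Jian and Song \cite{JS}
recently improved the compact estimate to $R\le C(T-t)^{-1}$, extending
Perelman's estimate on Fano manifolds. We show that with cusps both exponents
occur, and that at a given point of $X$ there is nothing between them.

To state the result we need some terminology. By the base-point-free theorem of
Hacon and Xie \cite{HX}, there is a holomorphic surjection $\Phi:\Xb\to Y$ with
connected fibers so that $\alpha$ is the pullback of a K\"ahler class on $Y$.
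Let $F_x$ be the fiber through $x\in X$, and put
\begin{equation}
I(x)=\{i:D_i\cap F_x\neq\emptyset\},\qquad
\kappa(x)=2\sum_{i\in I(x)}(c_i+T).
\end{equation}
We normalize the scalar curvature by $R=\Tr_\omega\Ric(\omega)$.

\begin{theorem}\label{main}
Suppose that $\omega_0$ has superstandard spatial asymptotics and that
$T<\infty$.\\
1. There is a constant $C$ so that $|R|\le C(T-t)^{-2}$ on $X\times[0,T)$.\\
2. Suppose that an irreducible curve $\Sigma\subset\Xb$ with
$\alpha\cdot\Sigma=0$ meets some $D_i$ without being contained in it. Then
\[
\limsup_{t\to T}\;(T-t)^2\sup_XR(\cdot,t)\ge2(c_i+T).
\]
In particular, the singularity is type-II.\\
3. For every $x\in X$,
\begin{gather}
\limsup_{t\to T}\;(T-t)^2R(x,t)=\kappa(x),\label{limsup}\\
\int_0^t(T-s)R(x,s)\,ds=\kappa(x)\log\frac1{T-t}+O(1).\label{average}
\end{gather}
4. If $\kappa(x)=0$ then $|R|\le C(T-t)^{-1}$ on a neighborhood of $x$.
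\end{theorem}

Equations (\ref{limsup}) and (\ref{average}) imply that
$(T-t)^2R(x,t)\to\kappa(x)$ outside a set of times of density zero for the
measure $dt/(T-t)$. If $\alpha=0$ then $Y$ is a point and
$\kappa\equiv2\sum_{i=1}^k(c_i+T)$, so we recover the type-II criterion of
\cite{LZ}, now with the sharp exponent and constant. In general, a single curve
suffices and the volume need not tend to zero; see Examples \ref{ex1} and
\ref{ex2}. Part 2 does not depend on \cite{HX}, and neither does the case
$\alpha=0$.

The case $\alpha=0$ of the next theorem answers the question of Lott and Zhang.
Collapsed limits are understood on local covers, that is, as flows on \'etale
groupoids \cite{Lo}.

\begin{theorem}\label{soliton}
Suppose that $\kappa$ is not identically zero, and that either $\alpha=0$ or
$D$ is smooth. Given $x_j\in X$ and $t_j\to T$, put
$Q_j=\sup_{X\times[0,t_j]}|\Rm|$. Then every subsequential limit of the pointed
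flows $(X,Q_j\omega(t_j+Q_j^{-1}t),x_j)$, $t\le0$, is a gradient steady
K\"ahler-Ricci soliton, possibly Ricci-flat. In particular, this holds for
Hamilton's type-II rescaling limits.
\end{theorem}

We now describe the proofs. The K\"ahler potential of $\omega(t)$ has a
$\log\log$ pole along $D$. In Lemma \ref{propagate} we show that as a curve
loses its area, this pole spreads along the curve. This gives the lower bounds
on $R$.

It also shows that the usual uniform estimate for the potential fails. In
Theorem \ref{schwarz} we prove a Schwarz lemma without that estimate, by
measuring how far the conjugate heat kernel travels into each cusp.

For the upper bounds we use an idea of Jian and Song \cite{JS}, also used in
\cite{LiZ}: the scalar curvature is controlled by the distance from $d^ch$ to
the closed forms, where $h$ is a Ricci potential. Lemma \ref{energy} and the
iteration over scales in Theorem \ref{typeI} are adapted from \cite{JS}. Their
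argument passes to noncollapsed limits, while our flows are collapsed. We
replace that step by an inequality, Lemma \ref{L1}, which makes the dependence
on the entropy explicit. In Theorem \ref{split} we apply the result on the
strata of $D$, and find that each cusp entered by the heat kernel contributes
$2(c_i+T)$. To prove Theorem \ref{soliton}, we compare the relevant part of
$\nabla h$ with the Euler vector fields along $D$. Evolving approximate
symmetries by a heat equation is a technique from \cite{Br}.

Three problems remain open. We do not know whether the upper limit in
(\ref{limsup}) is always a limit; Corollary \ref{truelimit} is a partial result
for $\sup_XR$. When there is no curve as in part 2, we do not know whether the
bound in part 4 is uniform up to $D$. Finally, Theorem \ref{soliton} leaves out
the case when $\alpha\neq0$ and $D$ is singular. The converse of the type-II
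assertion in part 2 is false; see Example \ref{ex4}.

\section{Conventions}\label{conv}

We write $\tau=T-t$, $a_i(t)=2(c_i+t)$, $a_i=a_i(T)$ and
$\kappa_I=\sum_{i\in I}a_i$. Positive constants $c$ and $C$ are independent of
time. Fix a K\"ahler form $\overline\omega$ on $\Xb$. Choose defining sections
$\sigma_i$ of the $D_i$, and Hermitian metrics, so that
$\ell_i=\log|\sigma_i|^{-2}\ge1$. Put $D_I=\bigcap_{i\in I}D_i$, with
$D_\emptyset=\Xb$, and $D_I^\circ=D_I-\bigcup_{i\notin I}D_i$.

Near a point of $D_I^\circ$, take coordinates with $D_i=\{z_i=0\}$ for $i\in I$.
Substitute $z_i=e^{\sqrt{-1}r_iw_i}$, with $w_i$ in the upper half plane $\Hy$.
A tensor on $X$ {\em converges along $D_I^\circ$} if these pullbacks converge
locally smoothly, as all $r_i\to\infty$, to a tensor on $\Hy^I\times D_I^\circ$.
Let $\omega_{\Hy}$ be the Poincar\'e metric, with
$\Ric(\omega_\Hy)=-\omega_\Hy$. Superstandard asymptotics means that $\omega_0$
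converges along each stratum to a complete product metric
$\sum_{i\in I}c_i\omega_\Hy+\omega_{D_I^\circ}$, and that
\[
\omega_0=\eta+\ddb\varphi_0,\qquad\varphi_0=-\sum_i2c_i\log\ell_i+O(1),
\]
with $\eta$ smooth and closed on $\Xb$.

We use the following facts from \cite[Sections 6--8]{LZ}. The class
$[\omega_0]=[\eta]$ is K\"ahler. The metric $\omega(t)$ converges along
$D_I^\circ$ to $\sum_{i\in I}(c_i+t)\omega_\Hy+\omega_{D_I^\circ}(t)$, where
$\omega_{D_I^\circ}(t)$ is a K\"ahler-Ricci flow. On compact subintervals of
$[0,T)$, all of these flows are uniformly equivalent to the local product cusp
models, with bounded derivatives of every order in the covering charts.

We use the Riemannian metric $g=2\omega(\cdot,J\cdot)$. It satisfies
$\partial_tg=-2\Ric_g$, its scalar curvature is $R$, and its Laplacian is
$\Delta=\Tr_\omega\ddb$. Real tensors are measured with $g$ and complex tensors
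with $\omega$. Put $\Box=\partial_t-\Delta$ and $d^c=\sqrt{-1}(\db-\partial)$.
For real functions $v$ and $w$ we have
$|d^cv-dw|=|\nabla^{1,0}(v+\sqrt{-1}w)|$.

Let $P_{s,t}$ be the propagator of the heat equation. Let $\PP_{s,t}$ be the
propagator of $\partial_tZ=-\db^*\db Z$ on vector fields of type $(1,0)$.
Solutions of the latter equation satisfy
\begin{equation}\label{bochner}
\Box|Z|^2=-|\partial Z|^2-|\db Z|^2,
\end{equation}
where $\partial$ is the $(1,0)$-part of the connection. We have
$\nabla^{1,0}P_{s,t}=\PP_{s,t}\nabla^{1,0}$ and
\begin{equation}\label{grad}
|\PP_{s,t}Z|\le P_{s,t}|Z|,\qquad|\nabla P_{s,t}v|\le C(t-s)^{-1/2}\sup|v|.
\end{equation}

Given a basepoint $(x_0,t_0)$ and a time $s<t_0$, put $\lambda=T-t_0$ and
$r=t_0-s$. Write the conjugate heat kernel measure as
\[
d\nu_s=K(x_0,t_0;\cdot,s)\,dV_s=(4\pi r)^{-n}e^{-f}dV_s.
\]
It is a probability measure, and
$\frac d{ds}\int v\,d\nu_s=\int\Box v\,d\nu_s$. We write $\|\cdot\|_p$ for the
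$L^p(\nu_s)$-norm and omit $p$ when $p=2$. Since $\Box R=|\Ric|^2\ge R^2/n$,
\begin{equation}\label{scalar}
R\ge-C,\qquad\int R\,d\nu_s\le\frac nr,\qquad
\int_0^s\|\Ric\|^2\,dt\le\frac nr+C.
\end{equation}
Put $\NN(r)=\int f\,d\nu_s-n$ and $\Sol=\Ric_g+\nabla^2f-\frac g{2r}$. The
following results hold for complete flows with bounded curvature on compact time
intervals. For the extension of \cite{Ba1} to that setting, see the appendix of
\cite{Ba2}.
\begin{enumerate}
\item[(H1)] \cite{HN} If $\int v\,d\nu_s=0$ then $\|v\|^2\le2r\|\nabla v\|^2$
and $\int e^v\,d\nu_s\le e^{r\Lip(v)^2}$.
\item[(H2)] \cite[Theorem 12.1]{Ba1} If $t_0-s\ge3(t_0-t)>0$ then
$\|P_{s,t}v\|_{L^4(\nu_t)}\le\|v\|_{L^2(\nu_s)}$.
\item[(H3)] \cite{Pe,CTY} We have $\|\nabla f\|<\infty$, $\NN$ is
nonincreasing, and
\[
\int_0^{t_0/2}r\|\Sol\|^2dr\le-\NN(t_0).
\]
(Indeed, $W=(r\NN)'$ satisfies $W(0)=0$ and $W'=-2r\|\Sol\|^2$.)
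\item[(H4)] \cite[Theorem 7.1]{Ba1}
$K(x_0,t_0;\cdot,s)\le Cr^{-n}e^{-\NN(r)}$.
\end{enumerate}
On compact time intervals, all functions below and their derivatives grow at
most exponentially in the distance. Hence the maximum principle, Duhamel's
formula and integration by parts against $\nu_s$ apply to them.

\section{The contraction and the potentials}

In this section we construct $\Phi$ and reduce the flow to scalar quantities.

Let $(M,B)$ be a compact K\"ahler klt pair, and let $\beta$ be a K\"ahler class
such that $[K_M+B]+\beta$ is nef. By \cite[Theorems 1.4 and 7.3]{HX}, this class
is the pullback of a K\"ahler class under a holomorphic surjection, with
connected fibers, onto a normal compact K\"ahler space. We apply this with
$B=(1-\epsilon)D$ and $\beta=[\omega_0]/(2\pi T)+\epsilon[D]$, for a small
rational $\epsilon>0$. We obtain $\Phi:\Xb\to Y$ and a form
$\theta=\Phi^*\omega_Y\in\alpha$. Since
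$-2\pi T[K_{\Xb}+D]=[\omega_0]-\alpha$, the divisor $-(K_{\Xb}+D)$ is
$\Phi$-ample. In particular, the fibers are projective.

The next lemma is a form of the Koll\'ar-Shokurov connectedness principle.

\begin{lemma}\label{connected}
Let $F$ be a fiber of $\Phi$ and put $I=\{i:D_i\cap F\ne\emptyset\}$. For every
$J\subset I$, the set $D_J\cap F$ is nonempty and connected.
\end{lemma}

\begin{proof}
Assume inductively that $D_J\cap F$ is connected and meets $D_i$ for every
$i\in I$. Put $M=D_J$ and $B=\sum_{i\notin J}D_i|_M$. By adjunction,
$-(K_M+B)$ is ample over $Y$. If $B'\le B$ is reduced and $\epsilon$ is small,
then $-B'-(K_M+(1-\epsilon)(B-B'))$ is also ample over $Y$. The relative
Kawamata-Viehweg vanishing theorem \cite{Na} gives
$R^1\Phi_*\mathcal O_M(-B')=0$. Hence
$\Phi_*\mathcal O_M\to\Phi_*\mathcal O_{B'}$ is onto. A holomorphic function
near $M\cap F$ is constant on $M\cap F$, so $B'\cap F$ is connected. Taking
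$B'=D_i|_M$ and $B'=(D_i+D_{i'})|_M$, with $i,i'\in I-J$, completes the
induction.
\end{proof}

Put $u=\int_0^t\log(\omega(s)^n/\omega_0^n)\,ds$, so that
$\omega=\omega_0-t\Ric(\omega_0)+\ddb u$. As $\ddot u=-R\le C$, we have $u\le C$
and $\dot u\le C$. The form $\omega_0^n\prod_i|\sigma_i|^2\ell_i^2$ is comparable
to $\overline\omega^n$. By the $\partial\db$-lemma on $\Xb$,
\begin{equation}\label{psi}
\omega_0-T\Ric(\omega_0)=\theta-\ddb\psi,\qquad
\psi=\sum_ia_i\log\ell_i+b,
\end{equation}
with $b$ bounded. Elliptic estimates in the covering charts bound all of the
derivatives of $b$. Define
\begin{gather*}
h=\psi-u-\tau\dot u,\qquad G=u-t\dot u+nt,\\
\phi=u+\frac\tau T\varphi_0-\frac tT\psi,\qquad q=\Tr_\omega\theta.
\end{gather*}
Direct computation gives
\begin{align}
\ddb h&=\tau\Ric-\omega+\theta,&\dot h&=\tau R,&\Box h&=n-q,\label{heq}\\
\ddb G&=\omega+t\Ric-\omega_0,&\dot G&=tR+n,&
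\Box G&=\Tr_\omega\omega_0.\label{Geq}
\end{align}
Thus $G\ge0$, and the upper bounds on $u$ and $\dot u$ imply that
\begin{equation}\label{vol}
\omega^n\le Ce^{-G/T}\omega_0^n.
\end{equation}
Also $\omega=\frac\tau T\eta+\frac tT\theta+\ddb\phi$, and
\begin{equation}\label{phi}
\phi=u-\sum_ia_i(t)\log\ell_i+O(1).
\end{equation}
So $\phi$ is uniformly bounded above. It extends to $\Xb$, where
$\theta+C\tau\overline\omega+\ddb\phi\ge0$.

\section{Null curves}

In this section we prove part 2 of Theorem \ref{main}. Here $\theta$ can be any
smooth representative of $\alpha$, and balls are taken with respect to
$\overline\omega$.

Fix $J\subset\{1,\dots,k\}$. We say that $z\in\Xb$ is a {\em $J$-pole} if there
is a $C$ so that for all $t$,
\[
\sup_{B(z,e^{-s})}\phi(\cdot,t)\le-\kappa_J\log s+C
\qquad\text{whenever }1\le s\le1/\tau.
\]
By (\ref{phi}), every point of $D_J$ is a $J$-pole.

\begin{lemma}\label{propagate}
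Let $\Sigma\subset\Xb$ be an irreducible curve with $\alpha\cdot\Sigma=0$. If
one point of $\Sigma$ is a $J$-pole then every point of $\Sigma$ is a $J$-pole.
\end{lemma}

\begin{proof}
Since $\Sigma$ may lie in $D$, where $\phi=-\infty$, we work with translates of
pieces of $\Sigma$. Let $\iota:\widetilde\Sigma\to\Xb$ be the normalization, and
write $\iota^*\theta=\ddb\rho$. Cover $\widetilde\Sigma$ by $N$ coordinate discs
$\{|\zeta|<1\}$ whose closed doubles map into coordinate balls of $\Xb$. For the
$p$-th disc, and a small fixed $\epsilon_0$, put
$\gamma_p(\zeta,w)=\iota(\zeta)+\epsilon_0w$, where $|\zeta|\le2$, $w\in\C^n$
and $|w|\le1$. Choose $\rho_p$ with $\ddb\rho_p=\gamma_p^*\theta$ and
$\rho_p(\zeta,0)=\rho(\zeta)$. Then
\[
\phi_p=\phi\circ\gamma_p+\rho_p+C\tau(|\zeta|^2+|w|^2)
\]
is plurisubharmonic. Hence $M_p(\zeta,s)=\max_{|w|\le e^{-s}}\phi_p(\zeta,w)$ is
subharmonic in $\zeta$, and is convex and nonincreasing in $s$. Put
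$m(s)=\max_p\sup_{|\zeta|<2}M_p(\zeta,s)$. There is an $L\ge1$ so that on
overlaps, for $s\ge L$,
\begin{equation}\label{overlap}
M_p(\cdot,s)\le M_{p'}(\cdot,s-L)+C(\tau+e^{-s}).
\end{equation}

We use the following consequence of the three circles theorem. If $v\le0$ is
subharmonic on $\{|\zeta|<2\}$, $|\zeta_0|\le1$ and $0<\epsilon\le\frac12$, then
\begin{equation}\label{circles}
\sup_{|\zeta-\zeta_0|\le\epsilon}v\ge C\log(1/\epsilon)\sup_{|\zeta|<1}v.
\end{equation}
Suppose that $4NL\le s\le1/\tau$, and put $\delta=m(s-NL)-m(s)+\tau+e^{-s}$. The
functions $M_p(\cdot,s-jL)-m(s-NL)$, $1\le j\le N$, are nonpositive. By
(\ref{overlap}), one with $j=1$ has supremum at least $-C\delta$ on its unit
disc. Using (\ref{circles}) with a fixed $\epsilon$, followed by
(\ref{overlap}), we transfer this property to any overlapping disc, with $j$
increased by one. We eventually reach a disc that contains a preimage of the
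given $J$-pole. There we apply (\ref{circles}) with $\epsilon=e^{-s}$, to obtain
\[
m(s)-Cs\delta\le-\kappa_J\log s+C.
\]
By convexity, $s\delta\le C(m(s/2)-m(s)+1)$. Hence
$\widetilde m(s)=m(s)+\kappa_J\log s$ satisfies
\[
\widetilde m(s)\le\frac{C_1}{1+C_1}\,\widetilde m(s/2)+C_2,
\]
with $C_1$ and $C_2$ independent of $s$ and $t$. As $\widetilde m\le C$ on
$[1,4NL]$, iteration gives $\widetilde m\le C$ on $[1,1/\tau]$. This proves the
lemma.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
Put $J_0=\{j:\Sigma\subset D_j\}$ and choose $z\in\Sigma\cap D_{J_0}^\circ$. By
Lemma \ref{propagate}, $z$ is a $(J_0\cup\{i\})$-pole. For $t$ near $T$, choose
$x_t\in X\cap B(z,e^{-1/\tau})$ with $\ell_j(x_t)\le C/\tau$ for $j\in J_0$. The
other $\ell_j(x_t)$ are bounded. From (\ref{phi}),
\[
\int_0^t(t-s)R(x_t,s)\,ds=-u(x_t,t)\ge a_i\log(1/\tau)-C.
\]
If $(T-s)^2\sup_XR\le a$ for all $s$ near $T$, with $a>0$, then the left side is
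at most $a\log(1/\tau)+C$. Hence $a\ge a_i$.
\end{proof}

\begin{corollary}\label{hlower}
For each $x\in X$ there is a constant $C_x$ so that
$h(x,t)\ge\kappa(x)\log(1/\tau)-C_x$.
\end{corollary}

\begin{proof}
By Lemma \ref{connected}, $F_x$ meets $D_{I(x)}$. Any two points of the
connected projective set $F_x$ are joined by a chain of curves in $F_x$. So $x$
is an $I(x)$-pole. Now use $h\ge\psi-u-C\ge-\phi-C$.
\end{proof}

\section{A Schwarz lemma}\label{secschwarz}

In this section we bound $q$. Put
\[
h_i=P_{0,t}\log\ell_i,\qquad\Lambda_i=e^{h_i}\ge1,\qquad
\Lambda=\prod_i\Lambda_i.
\]
A superscript $0$ denotes the value at the basepoint $(x_0,t_0)$. From
(\ref{grad}), $|\nabla h_i|\le C$. Since $\int h_i\,d\nu_s=h_i^0$, (H1) gives
\begin{equation}\label{conc}
\int(\Lambda_i/\Lambda_i^0)^p\,d\nu_s\le e^{Cp^2r}\qquad\text{for all }p\in\R.
\end{equation}
In particular, $\Lambda_i\le P_{0,t}\ell_i\le C\Lambda_i$. As
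$|\Delta\ell_i|\le C\Tr_\omega\omega_0$, equation (\ref{Geq}) implies that
$|P_{0,t}\ell_i-\ell_i|\le CG$. Hence
\begin{equation}\label{compare}
\Lambda_i\le\ell_i+CG,\qquad\ell_i\le C(\Lambda_i+G).
\end{equation}

\begin{lemma}\label{entropy}
If $t_0\ge T/2$ then $\NN(r)\ge-C-\log\Lambda^0$ for all $r\le t_0$.
\end{lemma}

\begin{proof}
At time zero, a covering chart of unit size centered at $y$ has multiplicity at
most $C\prod_i\ell_i(y)$. The kernel has mass one at each time. The local mean
value inequality on the time interval $[0,T/4]$ therefore gives
$K(x_0,t_0;y,0)\le C\prod_i\ell_i(y)$. Integrating the logarithm against $\nu_0$
proves the lemma for $r=t_0$. The rest follows from (H3).
\end{proof}

\begin{theorem}\label{schwarz}
On $X\times[0,T)$ we have
\[
q\le C,\qquad\Box q\le C-c|\nabla q|^2,\qquad|\nabla h|\le C,\qquad
\Big|h-\sum_ia_ih_i\Big|\le C.
\]
\end{theorem}

\begin{proof}
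The parabolic Chern-Lu formula, in finitely many local embeddings of $Y$, gives
$\Box q\le-|\nabla d\Phi|^2+Cq^2$ and $|\nabla q|^2\le q|\nabla d\Phi|^2$. Hence
$\Box\log(1+q)\le Cq$. Putting $\Gamma=\int_0^tP_{s,t}q\,ds$, we obtain
$q\le Ce^{C\Gamma}$. By (\ref{heq}), $h=P_{0,t}\psi+nt-\Gamma$. In view of
(\ref{grad}), all four assertions will follow once $\Gamma$ is bounded.

First, by (\ref{compare}),
\[
\Gamma=P_{0,t}\psi-\psi+u+\tau\dot u+nt
\le C+\sum_ia_i\log\frac{\Lambda_i}{\ell_i}\le C+C\log(1+G).
\]
Thus $q\le C(1+G)^C$.

Next, suppose that $t_0\ge T/2$ and put
$W=\prod_i\min(1,\Lambda_i/\Lambda_i^0)^2$. In a cusp chart, $\omega_0^n$ is
comparable to $\prod d\ell_i/\ell_i^2$ times a measure of bounded mass in the
other variables. So
\[
\int_X\prod_i\min(1,\ell_i/\Lambda_i^0)^2\,\omega_0^n\le C/\Lambda^0.
\]
By (\ref{compare}), $W$ is at most $C(1+G)^{2k}$ times this integrand. By (H4)
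and Lemma \ref{entropy}, $K\le Cr^{-n}\Lambda^0$. Together with (\ref{vol}),
these facts give $\int We^{G/(2T)}d\nu_s\le Cr^{-n}$. From (\ref{conc}),
$\int W^{-1}d\nu_s\le C$. Hence $\int e^{G/(4T)}d\nu_s\le Cr^{-n/2}$, and by
Jensen's inequality,
\[
\int q\,d\nu_s\le C\int e^{G/(4nT)}d\nu_s\le Cr^{-1/2}.
\]
Integrating over $s$ gives $\Gamma(x_0,t_0)\le C$.
\end{proof}

\begin{corollary}\label{local}
If $i\notin I(x)$ then $x$ has a neighborhood $U$ so that $h_i$ is bounded on
$U\times[0,T)$.
\end{corollary}

\begin{proof}
Choose a smooth function $\chi:Y\to[0,1]$ that equals one near $\Phi(x)$ and
vanishes near $\Phi(D_i)$. Then $|\Box(\chi\circ\Phi)|\le Cq\le C$. So there is
a fixed $s<T$ such that $\int\chi\circ\Phi\,d\nu_s\ge\frac12$ whenever $x_0$ is
near $x$ and $t_0>s$. By (\ref{compare}), $h_i(\cdot,s)$ is bounded on the
support of $\chi\circ\Phi$. By (H1), its variance is bounded. Hence its mean
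$h_i(x_0,t_0)$ is bounded.
\end{proof}

\section{Scalar curvature estimates}\label{secupper}

In this section we prove parts 1 and 4 of Theorem \ref{main}. For a function $v$
with bounded gradient, and a smooth positive probability measure $\mu$ on a time
slice, put
\[
E(v,\mu)=\inf\{\|d^cv-dw\|_{L^2(\mu)}:w\in C_c^\infty(X;\R)\}.
\]
By truncation and cutoff, the infimum is unchanged if we allow all
$w\in W^{1,2}_{loc}$.

\begin{lemma}\label{energy}
Suppose that $\Box v=n-q$, and that the derivatives of $v$ are bounded on compact
time intervals. If $s<s'\le t_0$ then
\[
E(v,\nu_{s'})^2+\int_s^{s'}\|\partial\db v\|^2dt
\le\big(E(v,\nu_s)+C\sqrt{s'-s}\big)^2,
\]
where the first term is omitted if $s'=t_0$.
\end{lemma}

\begin{proof}
Given $w$, put $Z=\nabla^{1,0}(v+\sqrt{-1}P_{s,t}w)$. Since Hermitian and
skew-Hermitian forms are orthogonal, $|\partial Z|\ge|\partial\db v|$. As in
(\ref{bochner}), we get $\Box|Z|^2\le-|\partial\db v|^2+2|\nabla q||Z|$. So
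$y(t)=\|Z\|^2+\int_s^t\|\partial\db v\|^2$ satisfies
$y'\le2\|\nabla q\|\sqrt y$. By Theorem \ref{schwarz},
$\int_0^{t_0}\|\nabla q\|^2dt\le C$. The lemma follows.
\end{proof}

We have $\Box(\tau^2R)=|\tau\Ric-\omega|^2-n$. With (\ref{scalar}), this shows
that if $r\ge\lambda$ then
\begin{equation}\label{Rformula}
\lambda^2R(x_0,t_0)=\int_s^{t_0}\|\tau\Ric-\omega\|^2dt+O(r).
\end{equation}
Since $|\theta|\le q\le C$, equation (\ref{heq}) and Lemma \ref{energy} give
\begin{equation}\label{RE}
\lambda^2R(x_0,t_0)\le C\big(E(h,\nu_s)^2+r\big).
\end{equation}
Taking $s=0$ proves part 1 of Theorem \ref{main}. Then (\ref{Geq}) and
(\ref{compare}) imply that
\begin{equation}\label{Gbound}
G\le C/\tau,\qquad\Lambda_i\le\ell_i+C/\tau.
\end{equation}
By Theorem \ref{schwarz} and Corollary \ref{local}, it follows that
$h(x,t)\le\kappa(x)\log(1/\tau)+C_x$. As $\dot h=\tau R$, this and Corollary
\ref{hlower} prove (\ref{average}).

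\begin{lemma}\label{L1}
Let $\beta$ be a smooth real $1$-form at time $s$, with
$\beta,d\beta\in L^2(\nu_s)$. Suppose that $\beta$ is orthogonal to $dw$ for all
$w\in C_c^\infty(X)$. Then
\[
\|\beta\|_1\le2\sqrt r\,\|d\beta\|+2r\|\Sol\|\,\|\beta\|.
\]
\end{lemma}

\begin{proof}
The weighted Weitzenb\"ock formula says that for a compactly supported Lipschitz
$1$-form $\zeta$,
\[
\int\Big(\langle\nabla\beta,\nabla\zeta\rangle+
\frac{\langle\beta,\zeta\rangle}{2r}+\Sol(\beta,\zeta)\Big)d\nu_s
=\int\langle d\beta,d\zeta\rangle\,d\nu_s.
\]
For $M>0$, put $\beta_M=\min(1,M/|\beta|)\beta$. The differential of the
projection onto a ball is symmetric, with eigenvalues in $[0,1]$. Therefore
\[
\langle\nabla\beta,\nabla\beta_M\rangle\ge|\nabla\beta_M|^2
\ge\tfrac12|d\beta_M|^2\ge\langle d\beta,d\beta_M\rangle-\tfrac12|d\beta|^2.
\]
Take $\zeta=\chi\beta_M$, where $\chi$ runs through an exhausting sequence of
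cutoff functions with uniformly bounded gradient and Laplacian. One of the terms
involving $d\chi$ has integrand bounded by $M|d\beta||d\chi|$. The other is
\[
\int\langle\nabla\Psi(|\beta|),\nabla\chi\rangle\,d\nu_s
=-\int\Psi(|\beta|)\big(\Delta\chi-\langle\nabla f,\nabla\chi\rangle\big)\,d\nu_s,
\]
where $\Psi(y)=\int_0^y\min(y',M)\,dy'\le My$. Both tend to zero, since $\beta$,
$d\beta$ and $\nabla f$ are in $L^2$. Hence
\[
\int\langle\beta,\beta_M\rangle\,d\nu_s\le r\|d\beta\|^2+2rM\|\Sol\|\,\|\beta\|.
\]
Now use $|\beta|\le M+\langle\beta,\beta_M\rangle/M$ and minimize over $M$.
\end{proof}

\begin{theorem}\label{typeI}
There are constants $C$ and $C_0$ so that if $t_0\ge2T/3$ and
$\lambda\le r\le t_0/2$ then
\[
E(h,\nu_s)^2\le C(\Lambda^0)^{C_0}r.
\]
Consequently, $R\le C\Lambda^{C_0}/\tau$ on $X\times[0,T)$.
\end{theorem}

\begin{proof}
Write $E(r)=E(h,\nu_{t_0-r})$. Put $r_m=6^{-m}t_0/2$ and
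\[
e_m=\frac{E(r_m)}{\sqrt{r_m}},\qquad
\delta_m=\int_{r_m/6}^{r_m/3}r\|\Sol\|^2dr.
\]
By Theorem \ref{schwarz} and Lemma \ref{energy}, $e_0\le C$ and
$e_{m+1}\le3e_m+C$.

Suppose that $r_{m+1}\ge\lambda$. Then $\tau\le2r$ for $r\in[r_m/6,r_m/3]$. By
(\ref{scalar}) and (\ref{heq}), we can choose $r$ in this interval so that at
time $t=t_0-r$,
\[
\|dd^ch\|\le C,\qquad r^2\|\Sol\|^2\le C\delta_m.
\]
Put $s=t_0-r_m$, choose $w$ to nearly achieve $E(r_m)$, and put
$\gamma=d^ch(t)-dP_{s,t}w$. By (\ref{grad}), the gradient of $h(t)-P_{s,t}h(s)$
is at most $C\sqrt{r_m}$. So $|\gamma|\le P_{s,t}|d^ch(s)-dw|+C\sqrt{r_m}$, and
(H2) gives
\[
\|\gamma\|_4\le A:=E(r_m)+C\sqrt{r_m}.
\]

Let $\beta$ be the component of $\gamma$ that is orthogonal to $dC_c^\infty(X)$
in $L^2(\nu_t)$. It is smooth by elliptic regularity. We have $d\beta=dd^ch$ and
$\|\beta\|=E(r)\le A$. By H\"older's inequality,
\[
\|\beta\|^2=\int\langle\beta,\gamma\rangle\,d\nu_t
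\le\|\beta\|_1^{1/2}\|\beta\|^{1/2}A.
\]
Lemma \ref{L1} now gives $E(r)^3\le C\sqrt rA^2+C\sqrt{\delta_m}A^3$. Using
Young's inequality and Lemma \ref{energy}, we find a fixed $\delta_*>0$ so that
$e_{m+1}\le\frac12e_m+C$ whenever $\delta_m\le\delta_*$.

By (H3) and Lemma \ref{entropy}, at most $C(1+\log\Lambda^0)$ indices have
$\delta_m>\delta_*$. The quantity $\max(e_m,2C)$ is multiplied by at most $4$ at
these indices, and does not increase at the others. This proves the first
assertion when $r=r_m\ge\lambda$. Lemma \ref{energy} handles the intermediate
values of $r$. The second assertion follows from (\ref{RE}) with $r=\lambda$.
\end{proof}

Theorem \ref{typeI} and Corollary \ref{local} prove part 4 of Theorem
\ref{main}.

\begin{remark}\label{strata}
Sections \ref{secschwarz} and \ref{secupper} derive Theorem \ref{typeI} from
equation (\ref{psi}) and the cusp bounds on compact subintervals of $[0,T)$. The
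derivation does not use that $T$ is maximal, or that $\Phi$ is onto with
connected fibers.
\end{remark}

\section{The blowup rate}

In this section we prove (\ref{limsup}), by passing to the strata of $D$. Put
$h^I=\sum_{i\in I}a_ih_i$.

\begin{lemma}\label{limits}
Fix $s<T$.\\
1. The function $h_i(\cdot,s)-\log\ell_i$ converges to a constant at $D_i$, and
its derivatives tend to zero there.\\
2. The flow on a stratum $S=D_I^\circ$ satisfies the analog of (\ref{psi}). If
$h_S$ is the corresponding analog of $h$, then at time $s$ the form $d(h-h^I)$
converges along $S$ to $dh_S$.
\end{lemma}

\begin{proof}
We have $h_i-\log\ell_i=\int_0^sP_{t,s}\Delta\log\ell_i\,dt$. The function
$\Delta\log\ell_i$ is bounded and tends to $-1/a_i(t)$ at $D_i$. By (\ref{conc})
and (\ref{compare}), the heat kernel measures based at $(y,s)$ concentrate at
$D_i$ as $y\to D_i$. All derivatives of $h_i-\log\ell_i$ are bounded, so part 1
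follows.

Let $b$ be as in (\ref{psi}). Take a subsequential limit $b_\infty$ of $b$ along
$S$, in all charts at once. A change of chart moves $w_i$ by $O(1/r_i)$, so
$b_\infty$ is a well-defined bounded function on $\Hy^I\times S$. It does not
depend on the real parts of the $w_i$. In the limit of (\ref{psi}), the terms on
$\Hy^I$ cancel. Hence $\ddb b_\infty$ is the pullback of a fixed form on $S$.

It follows that $b_\infty$ is affine in each $\operatorname{Im}w_i$. Being
bounded, it is a function on $S$, and we obtain (\ref{psi}) on $S$. Two such
limits differ by a bounded pluriharmonic function on $S$. This extends to the
compact manifold $D_I$ and so is locally constant. Thus $db$ converges along
$S$. Finally, $u$ and $\dot u$ converge to their analogs on $S$, up to additive
constants. With part 1, this proves part 2.
\end{proof}

We say that a sequence $(x_j,t_j)$, with $\lambda_j=T-t_j\to0$, has
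{\em type $I$} if $h_i(x_j,t_j)$ tends to infinity for $i\in I$ and is bounded
for $i\notin I$. Every sequence with $t_j\to T$ has a subsequence with this
property, for some subset $I\subset\{1,\dots,k\}$. Norms in the next theorem are
taken with respect to the measures $\nu^j_t$ based at $(x_j,t_j)$.

\begin{theorem}\label{split}
If $(x_j,t_j)$ has type $I$ then $D_I\neq\emptyset$, and for all $s$ close to
$T$,
\begin{equation}\label{split1}
\limsup_{j\to\infty}\int_s^{t_j}\|\tau\Ric-\ddb h^I\|^2dt\le C(T-s).
\end{equation}
Moreover,
\begin{multline}\label{split2}
\limsup_{j\to\infty}\Big|\big(\lambda_j^2R+|\nabla h^I|^2\big)(x_j,t_j)\\
+\int_s^{t_j}\|\db\nabla^{1,0}h^I\|^2dt-\kappa_I\Big|\le C\sqrt{T-s}.
\end{multline}
Here $C$ may depend on the sequence, but not on $s$.
\end{theorem}

\begin{proof}
We may pass to subsequences. For $\chi\in C^\infty(\Xb)$, the function
$\Delta\chi$ is bounded on compact time intervals. So we can assume that for
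every $s<T$, the measures $\nu^j_s$ converge weakly on $\Xb$ to a probability
measure $\mu_s$. By (\ref{conc}) and (\ref{compare}), $\mu_s$ is supported on
$D_I$, and $\int\log\ell_i\,d\mu_s<\infty$ for $i\notin I$. Hence $\mu_s$ is
carried by $S=D_I^\circ$. It follows that $\int v\,d\nu_s^j\to\int v\,d\mu_s$
for every bounded continuous function $v$ on $X\cup S$.

We claim that $E(h_S,\mu_s)^2\le C(T-s)$. We can assume that $\dim S>0$. The
functions $\Delta\chi$ and $|\nabla\chi|^2$ extend continuously to $S$ by their
intrinsic analogs. Therefore $\mu_s$ is a weak, hence smooth, conjugate heat
flow on $S$. It satisfies the Poincar\'e inequality of (H1), with $r=T-s$. In
particular it is carried by one component of $S$, on which its density is
positive.

For $v\in C_c^\infty(S)$ and $s'>s$, the function $P^S_{s,s'}v$ has
$\mu_{s'}$-mean $\int v\,d\mu_s$ and variance at most $2(T-s')\Lip(v)^2$. Also,
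the nonnegative function $\sum_{i\notin I}P^S_{0,s'}\log\ell_i$ has
$\mu_{s'}$-mean at most $A=\sup_j\sum_{i\notin I}h_i(x_j,t_j)$. Apply the
Chebyshev and Markov inequalities, with $v$ in a countable dense set. We obtain
basepoints $(y_m,s_m)$ in the flow on $S$, with $s_m\to T$, so that
\begin{itemize}
\item their heat kernel measures at time $s$ converge weakly to $\mu_s$, and
\item the analog of $\log\Lambda$ is at most $2A+1$ at $(y_m,s_m)$.
\end{itemize}
By interior estimates, the densities converge locally uniformly. By Remark
\ref{strata} and Lemma \ref{limits}, Theorem \ref{typeI} applies on $S$. It
gives functions $w_m$ so that $|d^ch_S-dw_m|^2$ has integral at most $C(T-s)$
against the $m$-th measure. After adding constants, a subsequence of the $w_m$
converges weakly in $W^{1,2}_{loc}$. The claim follows by lower semicontinuity.

Choose $w\in C_c^\infty(S)$ to nearly achieve $E(h_S,\mu_s)$, and extend it
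smoothly to $\Xb$. By Lemma \ref{limits}, the bounded function
$|d^c(h-h^I)-dw|^2$ extends continuously to $S$ by $|d^ch_S-dw|^2$. Hence
\[
\limsup_{j\to\infty}E(h-h^I,\nu^j_s)^2\le C(T-s).
\]
Lemma \ref{energy} with $v=h-h^I$, along with (\ref{heq}), now proves
(\ref{split1}).

By (\ref{bochner}),
\[
|\nabla h^I|^2(x_j,t_j)+\int_s^{t_j}
\big(\|\partial\db h^I\|^2+\|\db\nabla^{1,0}h^I\|^2\big)dt
=\int|\nabla h^I|^2d\nu_s^j.
\]
By Lemma \ref{limits}, the right side converges to
$\sum_{i\in I}a_i^2/a_i(s)=\kappa_I+O(T-s)$. By (\ref{Rformula}) and
(\ref{split1}), for large $j$ we have
\[
\int_s^{t_j}\|\partial\db h^I\|^2dt=\lambda_j^2R(x_j,t_j)+O(\sqrt{T-s}).
\]
This proves (\ref{split2}).
\end{proof}

Letting $s\to T$ in (\ref{split2}) gives
$\limsup_j\lambda_j^2R(x_j,t_j)\le\kappa_I$. If $x_j=x$ for all $j$ then
$I\subset I(x)$, by Corollary \ref{local}. Hence
$\limsup_{t\to T}\tau^2R(x,t)\le\kappa(x)$. The opposite inequality follows from
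(\ref{average}). This completes the proof of Theorem \ref{main}.

\section{Rescaling limits}

In this section we prove Theorem \ref{soliton} and give examples. We first show
that when $\alpha=0$, the heat kernel from any basepoint goes far into every
cusp.

\begin{lemma}\label{deep}
If $\alpha=0$ then $\Lambda_i\ge c/\tau$ on $X\times[0,T)$ for every $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{connected}, every $D_J$ is nonempty and connected. For an
$\overline\omega$-plurisubharmonic function $\varphi$ on $\Xb$ and $s\in\R^J$,
let $m_J(s)$ be the supremum of $\varphi$ on the tube
$\{\ell_j\ge s_j\text{ for }j\in J\}$. Adding a number to $s$ will mean adding
it to each entry. Consider a chart centered at a point of $D_J$, containing the
closed polydisc of radius two, in which $D_j=\{z_j=0\}$ for $j\in J$. Put
\[
B(s)=\{|z_j|^2\le e^{-s_j}\text{ for }j\in J,\ |z_l|\le1\text{ for }l\notin J\}.
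\]
We claim that for each such chart, each $L>0$ and each $\epsilon\in(0,1)$, there
is a $C$ so that for all $\varphi$ and all $s\in[0,\infty)^J$,
\begin{equation}\label{doubling}
m_J(s-L)\le\sup_{\epsilon B(s)}\varphi+C.
\end{equation}

For $J=\emptyset$ this follows from the $L^1$-compactness of normalized
$\overline\omega$-plurisubharmonic functions. We use induction on $|J|$. If some
$s_j$ is below a fixed bound then (\ref{doubling}) follows from the claim for
$J-\{j\}$, with a smaller $\epsilon$.

In general, let $M(s)$ be the supremum on $B(s)$ of the plurisubharmonic
function $\varphi+C|z|^2$. It is convex in $s$. Putting $s'=s-\min_js_j$, for
each fixed $L'>0$ we get
\[
M(s)-M(s+L')\le M(s')-M(s'+L')\le C,
\]
by the case just treated.

Now cover $D_J$ by the open unit polydiscs of finitely many charts, including
the given one. Take $L$, and then $\min_js_j$, to be large. By the last
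inequality, $\varphi-m_J(s-L)$ is at least $-C$ somewhere on one of the boxes
$B(s)$. It is nonpositive on all of the boxes $2B(s)$. After multiplying each
$z_j$ by $e^{s_j/2}$, the boxes become unit polydiscs, and neighboring ones share
a ball of definite size. A nonpositive plurisubharmonic function on the double
polydisc, whose supremum on the unit polydisc is bounded below, also has
supremum bounded below on each such ball. Since $D_J$ is connected, a chain of
boxes gives (\ref{doubling}).

For $J=\{1,\dots,k\}$, the claim implies that $m_J(s)\le m_J(s+1)+C$. As
$\theta=0$, we can take $\varphi=\phi/(C\tau)$. Iterating $\lceil1/\tau\rceil$
times, starting from $s_i=\ell_i(x)$, and using (\ref{phi}), we obtain
\[
\phi\le-\sum_ia_i(t)\log(\ell_i+1/\tau)+C.
\]
As $\tau\log(1+1/(\tau\ell_i))$ is bounded, it follows that
\[
h\ge\psi-u-C\ge\sum_ia_i\log(\ell_i+1/\tau)-C.
\]
On the other hand, $h=\sum_ia_ih_i+O(1)$, and $h_i\le\log(\ell_i+1/\tau)+C$ by
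(\ref{Gbound}). So $h_i\ge\log(\ell_i+1/\tau)-C$ for every $i$.
\end{proof}

Using a partition of unity on $\Xb$, glue the local Euler fields
$z_i\partial/\partial z_i$ along $D_i$ to the zero field away from $D_i$. Call
the result $V_i$. Two local Euler fields differ by $z_i$ times a holomorphic
vector field tangent to $D$, and such a field has bounded $\omega_0$-norm. Hence
\begin{equation}\label{euler}
|V_i-z_i\partial/\partial z_i|_{\omega_0}+|\db V_i|_{\omega_0}\le Ce^{-\ell_i/2}.
\end{equation}

\begin{lemma}\label{holo}
Let $(x_j,t_j)$ have type $I$. Suppose that for some $N\ge1$ we have
$|\Rm|\le\lambda_j^{-2N}$ on $X\times[0,t_j]$, and
$\Lambda_i(x_j,t_j)\ge\lambda_j^{-1/N}$ for all $i\in I$. Then for $s$ close to
$T$,
\[
\limsup_{j\to\infty}\int_s^{t_j}\|\db\nabla^{1,0}h^I\|^2dt\le C(T-s).
\]
\end{lemma}

\begin{proof}
Fix $s$ and $i\in I$. Put $Z=\nabla^{1,0}h_i$ and
$\Lambda_i^0=\Lambda_i(x_j,t_j)$. By Lemma \ref{limits} and (\ref{euler}), there
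is a number $b_s>0$ so that at time $s$, the field $Z+b_s\Lambda_iV_i$ is bounded
and tends to zero at $D_i$. Put $V=-b_s\Lambda_i^0V_i$. Then
\[
Z-V=\Big(1-\frac{\Lambda_i^0}{\Lambda_i}\Big)Z+
\frac{\Lambda_i^0}{\Lambda_i}\big(Z+b_s\Lambda_iV_i\big).
\]
By (\ref{conc}), the first term has $L^2(\nu^j_s)$-norm at most $C\sqrt{T-s}$,
and the norm of the second tends to zero. Equation (\ref{bochner}) gives
\[
\limsup_{j\to\infty}\int_s^{t_j}\|\db(Z-\PP_{s,t}V)\|^2dt\le C(T-s).
\]
Put $\rho=\lambda_j^N$. It now suffices to show that for every $p>0$,
\begin{equation}\label{goal}
|\db\PP_{s,t}V_i|\le C\rho^{-3n-2}\Lambda_i^{-p}\qquad\text{on }X\times[s,t_j],
\end{equation}
where from now on $C$ may depend on $s$ and $p$, but not on $j$. Indeed,
(\ref{goal}) and (\ref{conc}) give
$\|\db\PP_{s,t}V\|\le C\rho^{-3n-2}(\Lambda_i^0)^{1-p}$, which tends to zero if
$p$ is large.

On local covers, the flow has bounded geometry at scale $\rho$. The function
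$h_i$ has bounded oscillation on parabolic balls of that size. Put
$\xi=\db V_i$ and $\Theta_m=\omega_0^m\wedge\omega^{n-m}/\omega^n$. By
(\ref{euler}), (\ref{vol}) and (\ref{compare}),
\begin{align*}
|\xi|^2&\le Ce^{-\ell_i}(\Tr_\omega\omega_0)(\Tr_{\omega_0}\omega)\\
&\le Ce^{-\ell_i-G/T}\Theta_1\Theta_{n-1}
\le Ce^{-c\Lambda_i}\Theta_1\Theta_{n-1}.
\end{align*}
On a local cover, choose holomorphic coordinates $z$ in which $\omega$ is
comparable to $\rho^2\ddb|z|^2$. By (\ref{Geq}) and (\ref{Gbound}), we have
$\omega_0\le\ddb(C|z|^2-G)$ and $0\le G\le C/\rho$. The Chern-Levine-Nirenberg
inequality then bounds the average of $\Theta_m$, on any ball of radius $c\rho$,
by $C\rho^{-3m}$. So the average of $|\xi|$ on such a ball is at most
$C\rho^{-3n}\Lambda_i^{-p}$.

Suppose that $a\ge s-\rho^2$ and $a+\rho^2\le t\le t_j$. The local Harnack
inequality for the conjugate heat equation gives
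\begin{equation}\label{harnack}
K(y,t;z',a')\le CK(y,t;z,a-\rho^2)
\end{equation}
when $d_a(z,z')\le\rho$ and $a\le a'\le a+\rho^2/2$. Summing over a cover of $X$
by $c\rho$-balls of bounded multiplicity, and using (\ref{conc}), we obtain
\begin{equation}\label{Pxi}
P_{a,t}|\xi|\le C\rho^{-3n}P_{a-\rho^2,t}\Lambda_i^{-p}
\le C\rho^{-3n}\Lambda_i^{-p}.
\end{equation}
The kernel of $\PP_{a,t}$ is dominated by $K$, and solves the adjoint system in
$(z,a)$. By interior estimates and (\ref{harnack}), its $z$-gradient is at most
$C\rho^{-1}K(y,t;z,a-\rho^2)$. For $a\ge s$, integration by parts gives
\begin{equation}\label{Pdiv}
|\PP_{a,t}\db^*\xi|\le C\rho^{-1}P_{a-\rho^2,t}|\xi|
\le C\rho^{-3n-1}\Lambda_i^{-p}.
\end{equation}

The tensor $\db\PP_{a,t}V_i$ solves a heat equation whose zeroth order terms are
bounded by $C|\Rm|$. Hence
\begin{equation}\label{short}
|\db\PP_{a,t}V_i|\le CP_{a,t}|\xi|\qquad\text{if }0\le t-a\le2\rho^2.
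\end{equation}
At the fixed time $s$ we have $|\xi|\le C\Lambda_i^{-p}$, so (\ref{short})
proves (\ref{goal}) for $t\le s+2\rho^2$. For larger $t$, put $t'=t-2\rho^2$ and
use Duhamel's formula
\[
\PP_{s,t}V_i=\PP_{t',t}V_i-\int_s^{t'}\PP_{a,t}\db^*\xi\,da.
\]
The first term is handled by (\ref{short}) and (\ref{Pxi}). With $t'$ held
fixed, the second term solves the heat equation for vector fields on
$[t-\rho^2,t]$, and is bounded there by (\ref{Pdiv}). An interior gradient
estimate gives (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{soliton}]
Choose $x$ with $\kappa(x)>0$. By (\ref{average}), for a large fixed $L$ the
integral of $\tau R(x,\cdot)$ over $[T-L\lambda_j,t_j]$ is at least one. Hence
$Q_j\lambda_j^2\ge c$. If $Q_j\lambda_j^2\to\infty$ then the limit flow is
scalar-flat, by part 1 of Theorem \ref{main}. Since $\Box R=|\Ric|^2$, it is
Ricci-flat.

We can therefore assume that $Q_j\lambda_j^2$ converges, and rescale by
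$\lambda_j^{-2}$ instead. We can also assume that $(x_j,t_j)$ has type $I$, for
some $I$. The functions $(h_i-h_i(x_j,t_j))/\lambda_j$ solve the heat equation
on the rescaled flows and have bounded gradient, so they subconverge smoothly.
In particular, each spacetime point of the limit comes from a sequence of the
same type, with asymptotically the same values of $\tau$ and the $\Lambda_i$.

If $\Lambda(x_j,t_j)^{C_0}\le\lambda_j^{-1/2}$ along a subsequence, then by
Theorem \ref{typeI} the limit is again Ricci-flat. Otherwise, the hypotheses of
Lemma \ref{holo} hold. When $\alpha=0$ this follows from Lemma \ref{deep}. When
$D$ is smooth it follows because $D_I\ne\emptyset$ forces $|I|\le1$.

Let $\widehat h$ be the limit of $(h^I-h^I(x_j,t_j))/\lambda_j$. Since $s$ is
arbitrary in (\ref{split1}) and Lemma \ref{holo},
\[
\int_{t_j-\lambda_j^2}^{t_j}
\big(\|\tau\Ric-\ddb h^I\|^2+\|\db\nabla^{1,0}h^I\|^2\big)dt\longrightarrow0.
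\]
After rescaling, the integrand converges smoothly to
$|\Ric-\ddb\widehat h|^2+|\db\nabla^{1,0}\widehat h|^2$. The rescaled curvature
is bounded, so any fixed ball about the basepoint carries half of the heat
kernel mass for a definite time. Hence the limiting integrand vanishes at the
basepoint. The same argument applies at every point of the limit. Thus
$\Ric=\ddb\widehat h$ and $\nabla^{1,0}\widehat h$ is holomorphic, which is the
steady soliton equation. By (\ref{split2}), we also have
$R+|\nabla\widehat h|^2=\kappa_I$.

In Hamilton's construction \cite[Section 16]{Ha}, the basepoints satisfy
$|\Rm|(x_j,t_j)\ge(1-o(1))Q_j$, and $|\Rm|\le(1+o(1))Q_j$ up to time $t_j+A/Q_j$
for each fixed $A$. So the result applies to every time slice of his eternal
limit.
\end{proof}

\begin{corollary}\label{truelimit}
Suppose that $\alpha=0$. Then
\[
\limsup_{t\to T}\;(T-t)^2\sup_XR=2\sum_{i=1}^k(c_i+T).
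\]
The upper limit is a limit if $|\Rm|\le C(T-t)^{-N}$ for some $N$, or if the
fields $V_i$ in (\ref{euler}) can be chosen to be holomorphic.
\end{corollary}

\begin{proof}
The first assertion follows from (\ref{limsup}) and (\ref{split2}). For the
second, put $I=\{1,\dots,k\}$. Given $t_j\to T$, let $x_j$ be a minimum point of
the proper function $h^I(\cdot,t_j)$. By Lemma \ref{deep}, the sequence has type
$I$. Now combine (\ref{split2}) with Lemma \ref{holo}. If $V_i$ is holomorphic
then $\PP_{s,t}V_i=V_i$, so that lemma needs no curvature assumption.
\end{proof}

\begin{example}\label{ex1}
Let $\Xb=S^2\times S^2$ and $D=\{\mathrm{pt}\}\times S^2$. Suppose that the
punctured factor is the first to lose its area. In \cite[Section 9]{LZ}, the
singularity type was determined in this case only for product metrics. Here
$\Phi$ is the projection to the second factor, and each fiber meets $D$. So for
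every superstandard initial metric, the singularity is type-II and
$\kappa\equiv2(c_1+T)$.
\end{example}

\begin{example}\label{ex2}
Let $\Xb$ be the blowup, at a point $p$, of a compact K\"ahler manifold of
dimension $n\ge3$. Let $E$ be the exceptional divisor, and let $D$ be the proper
transform of a smooth divisor through $p$. Take $[\omega_0]$ to be the pullback
of a K\"ahler class minus $\epsilon[E]$, with $\epsilon$ small. Then
$T=\epsilon/(2\pi(n-2))$, the map $\Phi$ is the blowdown, and the volume stays
bounded away from zero. We have $\kappa=2(c_1+T)$ on $E-D$, and $\kappa=0$
elsewhere.
\end{example}

\begin{example}
Let $D$ consist of $k$ coordinate hyperplanes in $\C P^n$, with $1\le k\le n$.
Then $\alpha=0$, and the torus action provides holomorphic fields $V_i$. Hence
$(T-t)^2\sup_XR\to2\sum_i(c_i+T)$ for every superstandard initial metric,
whether or not it has any symmetry.
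\end{example}

\begin{example}\label{ex4}
There are Fano manifolds on which the flow in the anticanonical class has a
type-II singularity \cite{LTZ}. Take the product of such a flow with the flow on
a punctured hyperbolic surface of finite area. The singularity is type-II, but
there is no curve as in part 2 of Theorem \ref{main}, and $\kappa\equiv0$. Thus
part 4 does not hold with $|\Rm|$ in place of $R$.
\end{example}

\end{document}
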